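\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hb}{\hbar}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\Tr}{\operatorname{trace}}
\newcommand{\MKd}{\operatorname{dist_{MK,2}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

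\title[Sharp triangle inequalities]{Sharp Triangle Inequalities for Quantum and Semiquantum Pseudometrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum Monge--Kantorovich pseudometric of Golse, Mouhot and Paul satisfies $MK_\hb^2\ge 2d\hb$. We determine how much of this zero-point energy can be removed without losing the triangle inequality: $(MK_\hb^2-\lambda d\hb)^{1/2}$ satisfies it in all dimensions $d$ if and only if $\lambda\le 2/3$. More generally, we find the optimal dimension-free constants in the approximate triangle inequality of Golse and Paul. For the semiquantum pseudometric $\cE_\hb$, their error terms can be dropped, and nothing more can be subtracted in any dimension. The optimality of $2/3$ comes from random bosonic states $R,S$ with $MK_\hb(R,S)^2\sim 2d\hb$ and $MK_\hb(R,R)^2\sim 6d\hb$ as $d\to\infty$.
\end{abstract}

\maketitle

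\tableofcontents

\section{Introduction and statement of the main results}

Let $\cP_2$ be the set of Borel probability measures on the phase space $\bR^{2d}$ with finite second moment. The quadratic Monge--Kantorovich distance on $\cP_2$ is given by
$$
\MKd(\mu,\nu)^2=\inf_\pi\int|\zeta-\zeta'|^2\,\pi(d\zeta d\zeta'),
$$
where $\pi$ runs through the couplings of $\mu$ and $\nu$. The usual proof of its triangle inequality glues two couplings along their common marginal.

Set $\fH=L^2(\bR^d)$ and $Z=(x,-i\hb\nabla_x)$. Let $\cD_2$ be the set of density operators $R$ on $\fH$ with $\Tr(R^{1/2}|Z|^2R^{1/2})<\infty$. For $R,S\in\cD_2$, Golse, Mouhot and Paul \cite{GMP} defined
$$
MK_\hb(R,S)^2=\inf_\Pi\Tr\big(\Pi^{1/2}|Z\otimes I-I\otimes Z|^2\Pi^{1/2}\big),
$$
where $\Pi$ runs through the density operators on $\fH\otimes\fH$ with partial traces $R$ and $S$. Golse and Paul \cite{GP17} then compared $\mu\in\cP_2$ with $R\in\cD_2$ by means of
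$$
\cE_\hb(\mu,R)^2=\inf_\Pi\int\Tr\big(\Pi(\zeta)^{1/2}|\zeta-Z|^2\Pi(\zeta)^{1/2}\big)\,\mu(d\zeta).
$$
Here $\Pi$ runs through the measurable families of density operators with $\int\Pi\,d\mu=R$. (When $\mu$ has a density, this agrees with the definition in \cite{GP21}, by Lemma 3.2 there.) The uncertainty principle gives $MK_\hb^2\ge2d\hb$ and $\cE_\hb^2\ge d\hb$.

Two quantum couplings with a common marginal need not have a common extension, so the classical proof of the triangle inequality is not available. Using a Kantorovich duality for $\cE_\hb$, Golse and Paul proved in \cite[Theorem 8.1]{GP21} that
\begin{equation}\label{GP}
MK_\hb(R,T)\le\sqrt{MK_\hb(R,S)^2+d\hb}+\sqrt{MK_\hb(S,T)^2+d\hb}\,.
\end{equation}
They obtained the same bound when one or both of the end points $R,T$ are classical. See also \cite{GP22} and \cite[Lecture III]{Golse}.

One would like to know the best constants in \eqref{GP}. One would also like to know whether the zero-point energy $2d\hb$, which is present even in $MK_\hb(R,R)^2$, can be subtracted. Since these pseudometrics were designed for $N$-body problems, the constants of most interest are those independent of the dimension. Our main result finds them.

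\begin{Thm}\label{T-main}
Let $\lambda,\lambda'\le2$. The inequality
\begin{equation}\label{main}
\begin{aligned}
&\sqrt{MK_\hb(R,T)^2-\lambda'd\hb}\\
&\qquad\le\sqrt{MK_\hb(R,S)^2-\lambda d\hb}+\sqrt{MK_\hb(S,T)^2-\lambda d\hb}
\end{aligned}
\end{equation}
holds for all $d\ge1$ and all $R,S,T\in\cD_2$ if and only if $4\lambda-\lambda'\le2$.
\end{Thm}

The inequality \eqref{GP} is the case $(\lambda,\lambda')=(-1,0)$. The ordinary triangle inequality is the case $(0,0)$, which still lies in the interior of the admissible region. Two boundary cases deserve mention.
\begin{itemize}
\item In \eqref{GP}, both terms $+d\hb$ can be replaced by $-\tfrac12d\hb$, and the constant $-\tfrac12$ is optimal.
\item The functional $\sqrt{MK_\hb^2-\tfrac23d\hb}$ satisfies the triangle inequality, and the constant $\tfrac23$ is optimal.
\end{itemize}

With a classical end point the answer is different, and it is the same in every dimension.

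\begin{Thm}\label{T-mixed}
For all $\mu,\nu\in\cP_2$ and $S,T\in\cD_2$,

\noindent
(i) $\MKd(\mu,\nu)\le\cE_\hb(\mu,S)+\cE_\hb(\nu,S)$;

\noindent
(ii) $\cE_\hb(\mu,T)\le\cE_\hb(\mu,S)+MK_\hb(S,T)$.

\noindent
For each $d\ge1$ and each $\lambda\in(0,1]$, each of these inequalities becomes false if either term $t$ on its right-hand side is replaced by $\sqrt{t^2-\lambda d\hb}$.
\end{Thm}

All these inequalities follow from a single estimate, Theorem \ref{T-cos}. For three density operators, it reads
$$
MK_\hb(R,T)^2\le A^2+B^2+AB+\sqrt{(A^2-2d\hb)(B^2-2d\hb)}\,,
$$
with $A=MK_\hb(R,S)$ and $B=MK_\hb(S,T)$. As in \cite{GP21}, we pass through the Husimi transform of $S$. The gain comes from an orthogonality relation, which controls how the errors made on the two sides of $S$ are correlated.

The necessity of $4\lambda-\lambda'\le2$ is proved in Section \ref{S-large}. There we construct states with $MK_\hb(R,S)^2$ within $O(\hb\log d)$ of its least possible value $2d\hb$, while $MK_\hb(R,R)^2$ is within $O(\hb\log d)$ of $6d\hb$.

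Section \ref{S-fixed} deals with a fixed dimension. Let $\lambda_d$ be the supremum of the $\lambda\le2$ for which $\sqrt{MK_\hb^2-\lambda d\hb}$ satisfies the triangle inequality in dimension $d$. We obtain
\begin{equation}\label{lambdad}
\tfrac23\le\lambda_d<1.43\quad\text{for all }d\ge1,\qquad\lambda_d=\tfrac23+O\Big(\frac{\log d}{d}\Big).
\end{equation}
In particular, the full zero-point energy cannot be subtracted in any dimension. We do not determine the exact value of $\lambda_d$ for a given $d$.

\section{Preliminaries}

\subsection{Normalization}

A dilation by $\sqrt{2\hb}$ shows that the squared pseudometrics scale by the factor $2\hb$. Theorems are stated for general $\hb$, but \emph{all lemmas and proofs are written for $\hb=\frac12$}. We identify $(q,p)\in\bR^{2d}$ with $z=q+ip\in\bC^d$. Inner products are antilinear in the first variable, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

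The annihilation operators $a_j=x_j+\frac12\partial_{x_j}$ satisfy $[a_j,a_k^*]=\delta_{jk}$. The closed operators $a_j$ and $a_j^*$ have the same domain, on which $\|a_j^*\psi\|^2=\|a_j\psi\|^2+\|\psi\|^2$.

\subsection{The Wave Packet Transform}

The coherent states
$$
|z\ra(x)=(2/\pi)^{d/4}e^{-|x-q|^2+2ip\cdot x}
$$
satisfy $a_j|z\ra=z_j|z\ra$ and $\pi^{-d}\int|z\ra\la z|\,dz=I$. Let $\fK$ be a separable Hilbert space. For $\Psi\in\fK\otimes\fH$, set
$$
\wh\Psi(z):=\pi^{-d/2}(I\otimes\la z|)\Psi\in\fK.
$$
The map $\Psi\mapsto\wh\Psi$ is an isometry into $L^2(\bC^d;\fK)$. Put $b_j=I\otimes a_j$. The next lemma restates a familiar property of the Bargmann representation \cite{Barg}.

\begin{Lem}\label{L-orth}
Let $\Psi$ be a unit vector in the domain of $b_j$. Then
$$
h_j:=\wh{b_j\Psi}-z_j\wh\Psi
$$
has norm $1$ in $L^2(\bC^d;\fK)$, and is orthogonal to $\wh\Theta$ for every $\Theta\in\fK\otimes\fH$.
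\end{Lem}

\begin{proof}
For $\Theta$ in the domain of $b_j^*$, one has $\wh{b_j^*\Theta}=\bar z_j\wh\Theta$. Taking $\Theta=\Psi$ gives
$$
\|z_j\wh\Psi\|^2=\|b_j^*\Psi\|^2=\|b_j\Psi\|^2+1.
$$
For a general $\Theta$ in this domain,
$$
\la\wh\Theta|z_j\wh\Psi\ra=\la b_j^*\Theta|\Psi\ra=\la\Theta|b_j\Psi\ra=\la\wh\Theta|\wh{b_j\Psi}\ra.
$$
By density, $h_j$ is orthogonal to every $\wh\Theta$. In particular it is orthogonal to $\wh{b_j\Psi}$, so that $\|h_j\|^2=\|z_j\wh\Psi\|^2-\|b_j\Psi\|^2=1$.
\end{proof}

\subsection{Symmetric Tensors}\label{SS-sym}

Let $\cN=\sum_ja_j^*a_j$, and let $\fF_M$ be its eigenspace for the eigenvalue $M\ge0$. As usual, we identify $\fF_M$ with the symmetric tensors in $(\bC^d)^{\otimes M}$. Then $a_j:\fF_M\to\fF_{M-1}$ is $\sqrt M$ times the contraction of one index with the $j$th basis vector. The dimension $D_M=\binom{M+d-1}{M}$ of $\fF_M$ satisfies
\begin{equation}\label{dim}
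\frac{D_{M-1}}{D_M}=\frac{M}{M+d-1}\le1.
\end{equation}

Let $\phi\in\fF_K$ be a unit vector and let $0\le M\le K$. We write $\phi_M$ for the same tensor viewed in $\fF_M\otimes\fF_{K-M}$, and $\rho_M$ for the first marginal of $|\phi_M\ra\la\phi_M|$. The second marginal is $\rho_{K-M}$, and $\rho_M$ has rank at most $D_{K-M}$. Since $\phi$ is symmetric, it does not matter which index is contracted. Hence, for $M<K$,
\begin{equation}\label{contract}
\frac{(a_j\otimes I)\phi_{M+1}}{\sqrt{M+1}}=\frac{(I\otimes a_j)\phi_M}{\sqrt{K-M}}\,,\qquad
\sum_ja_j\rho_{M+1}a_j^*=(M+1)\rho_M.
\end{equation}

The following average purity computation goes back to Lubkin \cite{Lubkin}. For symmetric states, see \cite{Osz,SML}.

\begin{Lem}\label{L-purity}
If $\phi$ is uniformly distributed on the unit sphere of $\fF_K$, then
$$
\bE\Tr(\rho_M^2)\le\frac1{D_M}+\frac1{D_{K-M}}\,.
$$
\end{Lem}

\begin{proof}
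Let $G$ be the orthogonal projection of $\fF_M\otimes\fF_{K-M}$ onto $\fF_K$. On two copies of this tensor product, let $F_1$ exchange the two factors $\fF_M$, and let $F_2$ exchange the two factors $\fF_{K-M}$. Then
$$
\Tr(\rho_M^2)=\Tr\big(F_1|\phi_M\ra\la\phi_M|^{\otimes2}\big),\qquad
\bE|\phi_M\ra\la\phi_M|^{\otimes2}=\frac{(I+F_1F_2)\,G^{\otimes2}}{D_K(D_K+1)}\,.
$$
The group $U(d)$ acts irreducibly on each space of symmetric tensors. By Schur's lemma, the partial traces of $G$ are therefore $(D_K/D_M)I$ and $(D_K/D_{K-M})I$. Thus $\Tr(F_1G^{\otimes2})=D_K^2/D_M$ and $\Tr(F_2G^{\otimes2})=D_K^2/D_{K-M}$, which gives the bound.
\end{proof}

\section{Couplings}

We treat classical and quantum states together. For $X,Y\in\cP_2\cup\cD_2$, let $\fd(X,Y)$ stand for $\MKd$, $\cE_\hb$ or $MK_\hb$, according to the types of $X$ and $Y$. Put $\chi(X)=0$ for $X\in\cP_2$ and $\chi(X)=1$ for $X\in\cD_2$, and define $\delta(X,Y)\ge0$ by
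$$
\delta(X,Y)^2:=\fd(X,Y)^2-(\chi(X)+\chi(Y))\,d\hb.
$$

To each $X$ we attach a Hilbert space $\fH_X$, operators $A_j^X$ and a set of observables.
\begin{itemize}
\item If $X\in\cD_2$, then $\fH_X=\fH$ and $A_j^X=a_j$. The observables are the bounded operators $B$, with mean $X(B)=\Tr(XB)$.
\item If $X\in\cP_2$, then $\fH_X=L^2(\bC^d,X(d\zeta))$ and $A^X_j$ is multiplication by $\zeta_j$. The observables are the multiplications by bounded Borel functions $B$, with mean $X(B)=\int B\,dX$.
\end{itemize}
A \emph{coupling vector} for $(X,Y)$ is a unit vector $\Xi\in\fH_X\otimes\fH_Y\otimes\fE$ such that
$$
\la\Xi|B|\Xi\ra=X(B),\qquad\la\Xi|B'|\Xi\ra=Y(B')
$$
for all observables $B$ of the first factor and $B'$ of the second. Here $\fE$ is any separable Hilbert space, and identity factors are omitted. As the second moments are finite, $\Xi$ lies in the domains of the position and momentum operators $\Re A_j$ and $\Im A_j$ of both factors. We set
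$$
e(\Xi)^2:=\sum_j\|(A_j^X-A_j^Y)\Xi\|^2.
$$
If $X\in\cD_2$ and $P$ is an orthogonal projection with $PX=X$, then $X(I-P)=0$, so that
\begin{equation}\label{support}
(P\otimes I)\Xi=\Xi.
\end{equation}

\begin{Lem}\label{L-vector}
Every coupling vector for $(X,Y)$ satisfies $\delta(X,Y)\le e(\Xi)$. If $X$ or $Y$ belongs to $\cD_2$, then $\delta(X,Y)=\inf_\Xi e(\Xi)$.
\end{Lem}

\begin{proof}
Depending on the types of $X$ and $Y$, the vector $\Xi$ defines the coupling
$$
\Tr_\fE|\Xi\ra\la\Xi|,\qquad\zeta\mapsto\Tr_\fE|\Xi(\zeta)\ra\la\Xi(\zeta)|,\qquad\text{or}\qquad\|\Xi(\zeta,\zeta')\|^2X(d\zeta)Y(d\zeta').
$$
Every coupling $\Pi$ of the first two kinds arises in this way. It suffices to take for $\Xi$ the square root of $\Pi$, with Hilbert--Schmidt operators viewed as vectors in a tensor product.

Write $A_j^X-A_j^Y=U_j+iV_j$, where $U_j$ is the difference of positions and $V_j$ the difference of momenta. The cost of the coupling is $\sum_j(\|U_j\Xi\|^2+\|V_j\Xi\|^2)$. Since $[U_j,V_j]=\frac i2(\chi(X)+\chi(Y))$, this equals $e(\Xi)^2+\frac d2(\chi(X)+\chi(Y))$.
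\end{proof}

Now fix $S\in\cD_2$, and let $f(z)=\pi^{-d}\la z|S|z\ra$ be its Husimi density. We view a coupling vector $\Psi$ for $(X,S)$ as an element of $\fK\otimes\fH$, with $\fK=\fH_X\otimes\fE$. Then $\|\wh\Psi(z)\|^2=f(z)$. On the set $\{f>0\}$, define $u=(u_1,\dots,u_d)$ by
\begin{equation}\label{defu}
u_j(z):=\frac{\la\wh\Psi(z)|(A_j^X-z_j)\wh\Psi(z)\ra}{f(z)}\,.
\end{equation}
This is the mean displacement from $z$ to $X$, given that a coherent state measurement of $S$ has produced $z$. We write $\|\cdot\|_f$ and $\la\cdot|\cdot\ra_f$ for the norm and inner product of $L^2(f\,dz;\bC^d)$.

\begin{Lem}\label{L-key}
There exists $s\in L^2(f\,dz;\bC^d)$, depending only on $S$, such that for every $X\in\cP_2\cup\cD_2$ and every coupling vector $\Psi$ for $(X,S)$,

\noindent
(a) $\displaystyle\sum_j\int\|(A_j^X-z_j)\wh\Psi(z)\|^2dz=e(\Psi)^2+d$;

\noindent
(b) $\|u-(1-\gamma)s\|_f^2\le e(\Psi)^2+\gamma^2d$ for all $\gamma\in\bR$.
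\end{Lem}

\begin{proof}
Let $\Theta_j=(A^X_j-b_j)\Psi$, and let $h_j$ be as in Lemma \ref{L-orth}. Since $A_j^X$ is a closed operator acting on $\fK$, it commutes with the wave packet transform. Hence
$$
(A_j^X-z_j)\wh\Psi=\wh\Theta_j+h_j.
$$
By Lemma \ref{L-orth}, for all real $\gamma$,
\begin{equation}\label{pyth}
\sum_j\int\|\wh\Theta_j+\gamma h_j\|^2dz=e(\Psi)^2+\gamma^2d.
\end{equation}
The case $\gamma=1$ is (a).

Define $s$ by $f(z)s_j(z)=\la\wh\Psi(z)|h_j(z)\ra$. Then $\|s\|_f^2\le d$ by the Cauchy--Schwarz inequality. With $\psi_{j,z}=a_j^*|z\ra$, one has
$$
f(z)s_j(z)=\pi^{-d}\la\psi_{j,z}|S|z\ra-z_jf(z),
$$
so that $s$ depends only on $S$. Finally,
$$
f\,\big(u_j-(1-\gamma)s_j\big)=\la\wh\Psi|\wh\Theta_j+\gamma h_j\ra.
$$
The Cauchy--Schwarz inequality in $\fK$ gives $f\,|u_j-(1-\gamma)s_j|^2\le\|\wh\Theta_j+\gamma h_j\|^2$ at each $z$. Together with \eqref{pyth}, this proves (b).
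\end{proof}

\section{Triangle Inequalities}

\begin{Thm}\label{T-cos}
Let $X,Y\in\cP_2\cup\cD_2$ and $S\in\cD_2$. Set $\delta_1=\delta(X,S)$ and $\delta_2=\delta(Y,S)$. Then
$$
\delta(X,Y)^2\le\delta_1^2+\delta_2^2+\delta_1\delta_2+2d\hb+\sqrt{(\delta_1^2+2d\hb)(\delta_2^2+2d\hb)}\,.
$$
\end{Thm}

\begin{proof}
Let $\Psi$ and $\Psi'$ be coupling vectors for $(X,S)$ and $(Y,S)$. Put $e_1=e(\Psi)$ and $e_2=e(\Psi')$, and let $u$ and $v$ be the corresponding functions \eqref{defu}.

\smallskip
\noindent
\textit{Step 1: gluing.} Set
$$
\Xi(z):=f(z)^{-1/2}\,\wh\Psi(z)\otimes\wh\Psi'(z),
$$
with $\Xi(z)=0$ where $f(z)=0$. We regard $L^2(\bC^d,dz)$ as part of the auxiliary space of $\Xi$. Since $\|\wh\Psi'(z)\|^2=f(z)$, every observable $B$ of $X$ satisfies
$$
\la\Xi|B|\Xi\ra=\int\la\wh\Psi(z)|B|\wh\Psi(z)\ra\,dz=\la\Psi|B|\Psi\ra=X(B).
$$
The same holds for $Y$, so $\Xi$ is a coupling vector for $(X,Y)$. Write
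$$
A_j^X-A_j^Y=(A_j^X-z_j)-(A_j^Y-z_j)
$$
and expand the square. Lemma \ref{L-key} (a) gives
\begin{equation}\label{glued}
e(\Xi)^2=e_1^2+e_2^2+2d-2\Re\la u|v\ra_f.
\end{equation}

\smallskip
\noindent
\textit{Step 2: the cross term.} We claim that
\begin{equation}\label{cross}
-2\Re\la u|v\ra_f\le e_1e_2-d+\sqrt{(e_1^2+d)(e_2^2+d)}\,.
\end{equation}
If $e_1=e_2=0$, Lemma \ref{L-key} (b) with $\gamma=0$ gives $u=s=v$, and \eqref{cross} is clear. Otherwise let $\alpha>0$ and set
$$
\beta=\frac{\alpha-1}{\alpha e_1+e_2}\,,\qquad\gamma_1=\beta e_1,\qquad\gamma_2=-\beta e_2.
$$
Then $\alpha(1-\gamma_1)=1-\gamma_2$. Since the same $s$ serves for both couplings,
$$
\alpha u-v=\alpha\big(u-(1-\gamma_1)s\big)-\big(v-(1-\gamma_2)s\big).
$$
By Lemma \ref{L-key} (b), $\|\alpha u-v\|_f\le(\alpha e_1+e_2)\sqrt{1+\beta^2d}$. Therefore
$$
\begin{aligned}
-4\alpha\Re\la u|v\ra_f\le\|\alpha u-v\|_f^2&\le(\alpha e_1+e_2)^2+d(\alpha-1)^2\\
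&=\alpha^2(e_1^2+d)+(e_2^2+d)+2\alpha(e_1e_2-d).
\end{aligned}
$$
Dividing by $2\alpha$ and choosing $\alpha^2=(e_2^2+d)/(e_1^2+d)$ proves \eqref{cross}.

\smallskip
\noindent
\textit{Step 3: conclusion.} Insert \eqref{cross} in \eqref{glued}. By Lemma \ref{L-vector}, $\delta(X,Y)\le e(\Xi)$, and we may let $e_1\to\delta_1$ and $e_2\to\delta_2$. Since $2d\hb=d$, this is the desired inequality.
\end{proof}

\begin{Cor}\label{C-kappa}
With the same notation, if $\kappa,\kappa'\ge0$ and $4\kappa-\kappa'\ge4$, then
$$
\sqrt{\delta(X,Y)^2+\kappa'd\hb}\le\sqrt{\delta_1^2+\kappa d\hb}+\sqrt{\delta_2^2+\kappa d\hb}\,.
$$
\end{Cor}

\begin{proof}
Note that $\kappa\ge1$, and put $t_i=\sqrt{\delta_i^2+\kappa d\hb}$. The two vectors
$$
\Big(\delta_i,\ \sqrt{\delta_i^2+2d\hb},\ \sqrt{(2\kappa-2)d\hb}\Big)\in\bR^3,\qquad i=1,2,
$$
have squared lengths $2t_i^2$. By the Cauchy--Schwarz inequality,
$$
\delta_1\delta_2+\sqrt{(\delta_1^2+2d\hb)(\delta_2^2+2d\hb)}\le2t_1t_2-(2\kappa-2)d\hb.
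$$
Theorem \ref{T-cos} now gives $\delta(X,Y)^2\le(t_1+t_2)^2-(4\kappa-4)d\hb$.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorems \ref{T-main} and \ref{T-mixed}]
For \eqref{main}, apply Corollary \ref{C-kappa} with $\kappa=2-\lambda$ and $\kappa'=2-\lambda'$. The condition $4\kappa-\kappa'\ge4$ is then $4\lambda-\lambda'\le2$.

The choice $\kappa=1$, $\kappa'=0$ gives Theorem \ref{T-mixed} (i). It also gives
$$
\delta(\mu,T)\le\cE_\hb(\mu,S)+\sqrt{MK_\hb(S,T)^2-d\hb}\,.
$$
Since $\cE_\hb(\mu,T)^2=\delta(\mu,T)^2+d\hb$ and $\sqrt{(t+t')^2+d\hb}\le t+\sqrt{t'^2+d\hb}$ for $t,t'\ge0$, we obtain (ii).
\end{proof}

\smallskip
\noindent
\textbf{Remark.} The coupling in Step 1 is of the kind used in \cite[Theorem 4.2 (b)]{GP21}, with the Husimi density of $S$ as the classical intermediate point. Bounding its cost through Lemma \ref{L-key} (a) alone gives \eqref{GP}. The improvement comes from Lemma \ref{L-key} (b).

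For their channel-based pseudodistance $D$, De Palma and Trevisan \cite{DPT} proved a triangle inequality with the extra term $D(S,S)$. Wirth \cite{Wirth} proved their conjecture that
$$
\big(D(R,S)^2-\tfrac12D(R,R)^2-\tfrac12D(S,S)^2\big)^{1/2}
$$
satisfies the exact triangle inequality. This renormalization is not available for $MK_\hb$: the corresponding radicand is negative for the states of Theorem \ref{T-large} below. Miller \cite{Miller} and Gao, Ji and Yu \cite{GJY} showed that the triangle inequality fails, on Hilbert spaces of finite dimension at least $3$, for coupling costs that vanish exactly on pairs of equal states. Their results do not apply to $MK_\hb$, whose self-distances are positive.

\section{Optimality I: large dimension}\label{S-large}

Theorem \ref{T-cos} implies that $MK_\hb(R,R)^2\le4MK_\hb(R,S)^2-2d\hb$. This is nearly an equality for the following states.

\begin{Thm}\label{T-large}
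For all sufficiently large $d$, there exist $R,S\in\cD_2$ of finite rank such that
$$
MK_\hb(R,S)^2\le2d\hb+74\hb\log d,\qquad MK_\hb(R,R)^2\ge6d\hb-10\hb\log d.
$$
\end{Thm}

The states $R$ and $S$ are the two outputs of a slightly unbalanced beam splitter, fed with a random $K$-particle state and the vacuum. They are close because the imbalance is small. However, the imbalance is large enough to confine $R$ to a thin random subspace, and this makes every coupling of $R$ with itself expensive.

\begin{proof}
We use the notation of Section \ref{SS-sym}. Set
$$
K=\Big\lceil\frac{d^2}{\log d}\Big\rceil,\qquad\tau=\frac{6\log d}{d}\,,\qquad t=\frac{1+\tau}2\,,\qquad w_M=\binom KMt^M(1-t)^{K-M},
$$
with $d$ so large that $\tau<1$. Throughout the proof, $N$ stands for $K-M$. For a unit vector $\phi\in\fF_K$, define
$$
\Psi=\sum_{M=0}^K\sqrt{w_M}\,\phi_M\in\fH\otimes\fH,\qquad R=\sum_{M=0}^Kw_M\rho_M,\qquad S=\sum_{M=0}^Kw_M\rho_N.
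$$
The spaces $\fF_M$ are mutually orthogonal, so $\Psi$ is a coupling vector for $(R,S)$. Moreover $\Tr(R\cN)=\sum_Mw_MM=tK$.

\smallskip
\noindent
\textit{Step 1: $R$ is close to $S$.} Since $(1-t)(M+1)w_{M+1}=tNw_M$, the first identity in \eqref{contract} gives
$$
\sqrt{1-t}\,(a_j\otimes I)\Psi=\sqrt t\,(I\otimes a_j)\Psi.
$$
Hence, for every $\phi$ and for large $d$,
\begin{equation}\label{close}
\begin{aligned}
\delta(R,S)^2\le e(\Psi)^2&=\big(\sqrt t-\sqrt{1-t}\big)^2K\\
&=\big(1-\sqrt{1-\tau^2}\big)K\le\tau^2K\le37\log d.
\end{aligned}
\end{equation}

\smallskip
\noindent
\textit{Step 2: a lower bound for the self-distance.} Let $P_M$ be the orthogonal projection onto the range of $\rho_M$, with $P_{K+1}=0$. Then $P=\sum_MP_M$ is the projection onto the range of $R$. Let $\Xi$ be any coupling vector for $(R,R)$. By \eqref{support}, it is fixed by $P\otimes I$ and by $I\otimes P$. Thus
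$$
\la(a_j\otimes I)\Xi|(I\otimes a_j)\Xi\ra=\la\Xi|Pa_j^*\otimes a_jP|\Xi\ra=\la(I\otimes Pa_j^*)\Xi|(Pa_j^*\otimes I)\Xi\ra.
$$
Both vectors in the last inner product have squared norm $\Tr(Ra_jPa_j^*)$. Expanding $e(\Xi)^2$ and using Lemma \ref{L-vector}, we find
\begin{equation}\label{self}
\delta(R,R)^2\ge2\sum_{M=0}^Kw_M(M-\Gamma_M),\qquad\Gamma_M:=\sum_j\Tr(\rho_Ma_jP_{M+1}a_j^*).
\end{equation}

\smallskip
\noindent
\textit{Step 3: averaging $\Gamma_M$.} Let $\phi$ be uniformly distributed on the unit sphere of $\fF_K$, and put $\beta=\frac12\log(1+\frac{d-1}K)$. We claim that, for $0\le M\le K$,
\begin{equation}\label{Gamma}
\bE\,\Gamma_M\le\frac{(M+1)N}{N+d-1}+3(K+d)e^{-\beta(M-N)}.
\end{equation}
Since $\sum_ja_ja_j^*=M+d$ on $\fF_M$, one always has $\Gamma_M\le M+d$. This proves \eqref{Gamma} when $M<N$. Also $\Gamma_K=0$. We may therefore assume that $M\ge N\ge1$.

Put $r_M=D_{K-M}/D_M$. By \eqref{dim},
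\begin{equation}\label{ratio}
r_{M+1}\le r_M=\prod_{l=N+1}^M\frac l{l+d-1}\le e^{-2\beta(M-N)}\le1.
\end{equation}
Write $P_{M+1}=D_{N-1}\rho_{M+1}+L$. Since $P_{M+1}$ has rank at most $D_{N-1}$,
$$
\|L\|_2^2=\Tr(P_{M+1})-2D_{N-1}+D_{N-1}^2\Tr(\rho_{M+1}^2)\le D_{N-1}\big(D_{N-1}\Tr(\rho_{M+1}^2)-1\big).
$$
Lemma \ref{L-purity} therefore gives
\begin{equation}\label{moments}
\bE\|L\|_2^2\le D_{N-1}r_{M+1},\qquad\bE\|\rho_M\|_2^2\le\frac{1+r_M}{D_N}\,.
\end{equation}
Next, $\sum_j\|\rho_Ma_j\|_2^2=(M+d)\|\rho_M\|_2^2$ and $\sum_j\|La_j^*\|_2^2=(M+1)\|L\|_2^2$. By the second identity in \eqref{contract} and the Cauchy--Schwarz inequality,
$$
\begin{aligned}
\Gamma_M&=(M+1)D_{N-1}\|\rho_M\|_2^2+\sum_j\Tr(\rho_Ma_jLa_j^*)\\
&\le(M+1)D_{N-1}\|\rho_M\|_2^2+(M+d)\|\rho_M\|_2\|L\|_2.
\end{aligned}
$$
Take expectations, and use \eqref{moments}, \eqref{ratio} and the Cauchy--Schwarz inequality once more. This yields
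$$
\bE\,\Gamma_M\le(M+1)\frac{D_{N-1}}{D_N}+(M+d)\big(r_M+\sqrt{2r_M}\big).
$$
Since $r_M+\sqrt{2r_M}\le3\sqrt{r_M}$, the claim \eqref{Gamma} follows from \eqref{dim} and \eqref{ratio}.

\smallskip
\noindent
\textit{Step 4: summing over $M$.} Under the weights $w_M$, the difference $M-N$ is a sum of $K$ independent signs with mean $\tau$. Hoeffding's lemma \cite{Hoeff} states that $\bE e^{-\beta\xi}\le e^{-\beta\bE\xi+\beta^2/2}$ for a random variable $\xi\in[-1,1]$. As $K\beta\sim d/2$, we get, for large $d$,
$$
\sum_Mw_Me^{-\beta(M-N)}\le e^{K\beta^2/2-K\beta\tau}=d^{\frac18-3+o(1)}\le d^{-2}.
$$
On the other hand,
$$
M-\frac{(M+1)N}{N+d-1}=\frac{(d-1)(M+1)}{K-M+d-1}-1
$$
is a convex increasing function of $M\in[0,K]$, and the mean of $M$ is $tK\ge K/2$. By Jensen's inequality, the mean of this function is at least
$$
(d-1)\frac{K/2+1}{K/2+d-1}-1\ge d-2-\frac{2d^2}K\ge d-2-2\log d.
$$
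By \eqref{Gamma}, the expectation over $\phi$ of the lower bound in \eqref{self} is thus at least
$$
2d-4-4\log d-6(K+d)d^{-2}\ge2d-5\log d
$$
for large $d$. Hence $\delta(R,R)^2\ge2d-5\log d$ for some $\phi$. For this $\phi$, \eqref{close} holds as well. Since $MK_{1/2}^2=\delta^2+d$, multiplying by $2\hb$ gives both bounds.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T-main}]
Suppose that \eqref{main} holds in some large dimension $d$. Apply it to the states of Theorem \ref{T-large}, with $T=R$. This gives
$$
6d-10\log d-\lambda'd\le4(2d+74\log d-\lambda d),
$$
that is,
\begin{equation}\label{rate}
4\lambda-\lambda'\le2+306\,\frac{\log d}d\,.
\end{equation}
If \eqref{main} holds in all dimensions, letting $d\to\infty$ gives $4\lambda-\lambda'\le2$.
\end{proof}

\smallskip
\noindent
\textbf{Remark.} The states $R$ and $S$ commute with $\cN$, so $Z$ has mean zero in both. Let $R^\pm$ be the translates of $R$ by $\pm\zeta\in\bR^{2d}$. Then
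$$
\delta(R^\pm,S)^2=\delta(R,S)^2+|\zeta|^2,\qquad\delta(R^+,R^-)^2=\delta(R,R)^2+4|\zeta|^2.
$$
Theorem \ref{T-cos} is therefore sharp up to $O(\hb\log d)$ along the whole diagonal $\delta_1=\delta_2$. We make no such claim off the diagonal.

\section{Optimality II: fixed dimension}\label{S-fixed}

\begin{Thm}\label{T-fixed}
Let $d\ge1$, $\theta\in(0,1)$ and $\varepsilon>0$, and set $\omega=\sqrt{2\pi^2/3-2}$. Prescribe the types, classical or quantum, of $X$ and $Y$. Then there exist $X,Y$ of these types and $S\in\cD_2$ such that
$$
\frac{\fd(X,S)^2}\theta+\frac{\fd(Y,S)^2}{1-\theta}-\fd(X,Y)^2\le\omega d\hb\Big(\frac{1-\theta}\theta\chi(X)+\frac\theta{1-\theta}\chi(Y)\Big)+\varepsilon.
$$
\end{Thm}

\begin{proof}
We take $S$ to be a wide Gaussian state, and we spread $X$ along the position axes and $Y$ along the momentum axes. We write $m(X)$ for the second moment of $X$, that is, the mean of $|\zeta|^2$ or of $|Z|^2$.

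\smallskip
\noindent
\textit{Step 1: the states.} Let $\sigma$ be large and $\eta=\hb^2/(4\sigma^2)$. Let $q$ be a centered Gaussian vector in $\bR^d$ with covariance $(\sigma^2-\eta)I$, and set
$$
g_q(x)=(2\pi\eta)^{-d/4}e^{-|x-q|^2/(4\eta)},\qquad S=\bE|g_q\ra\la g_q|.
$$
The Wigner function of $S$ is the centered Gaussian density with covariance $\sigma^2I$ on $\bR^{2d}$. Hence $m(S)=2d\sigma^2$, and $S$ is invariant under the $\hb$-Fourier transform, which rotates phase space by a right angle.

We define $X_\theta=\bE X^q$, where $X^q$ has mean position $k=k(q)$, mean momentum $0$ and total variance $v$, as follows.
\begin{itemize}
\item In the classical case, $k=q/(1-\theta)$ and $X^q$ is the Dirac mass at $(k,0)$. Thus $v=0$.
\item In the quantum case, $k$ is the point of $\ell\bZ^d$ nearest to $q/(1-\theta)$, and $X^q$ is the projection onto $\psi_k=\psi(\cdot-k)$. Here $\psi(x)=\prod_j\sqrt{2/\ell}\,\cos(\pi x_j/\ell)$ on the cube $[-\ell/2,\ell/2]^d$, and $\psi=0$ elsewhere. Thus
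$$
v=d\ell^2\Big(\frac1{12}-\frac1{2\pi^2}\Big)+\frac{d\pi^2\hb^2}{\ell^2}\,.
$$
\end{itemize}
In the quantum case, $q/(1-\theta)$ becomes equidistributed modulo $\ell\bZ^d$ as $\sigma\to\infty$, so that $\bE|k-q/(1-\theta)|^2\to d\ell^2/12$. We choose $\ell$ to minimize $v+d\ell^2/12$; the minimum is $\omega d\hb$. In both cases, therefore,
\begin{equation}\label{limit}
v+\bE\Big|k-\frac q{1-\theta}\Big|^2\to\omega d\hb\,\chi(X_\theta)\qquad\text{as }\sigma\to\infty.
\end{equation}
Let $X=X_\theta$, and let $Y$ be $X_{1-\theta}$ rotated by a right angle, each being of the prescribed type. Then $\fd(Y,S)=\fd(X_{1-\theta},S)$ and $m(Y)=m(X_{1-\theta})$.

\smallskip
\noindent
\textit{Step 2: the distance from $X$ to $Y$.} We show that
\begin{equation}\label{perp}
\fd(X,Y)^2=m(X)+m(Y).
\end{equation}
This amounts to showing that, in every coupling, the product of the $j$th momenta of $X$ and $Y$ has mean zero, and likewise for the $j$th positions.

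If $X$ is classical, its momentum vanishes identically. If $X$ is quantum, let $\fV$ be the closed span of the $\psi_k$. These functions are real, belong to $H^1(\bR^d)$ and live on non-overlapping cubes. Hence $\Im A_j^X=-i\hb\partial_j$ is bounded on $\fV$ and maps $\fV$ into $\fV^\perp$. By \eqref{support}, any coupling vector $\Xi$ for $(X,Y)$ lies in $\fV\otimes\fH_Y\otimes\fE$, and so does $(\Im A_j^Y)\Xi$. This last vector is thus orthogonal to $(\Im A_j^X)\Xi$. The same argument applied to $Y$ handles the positions, and \eqref{perp} follows.

\smallskip
\noindent
\textit{Step 3: the distances to $S$.} The coupling $\bE(X^q\otimes|g_q\ra\la g_q|)$ shows that
$$
\fd(X,S)^2\le m(X)+2d\sigma^2-2\bE(k\cdot q).
$$
Since $m(X)=v+\bE|k|^2$ and $\bE|q|^2=d(\sigma^2-\eta)$, completing the square gives
$$
\frac{\fd(X,S)^2}\theta-m(X)\le\frac{1-\theta}\theta\Big(v+\bE\Big|k-\frac q{1-\theta}\Big|^2\Big)+\frac{2d\sigma^2}\theta-\frac{d(\sigma^2-\eta)}{\theta(1-\theta)}\,.
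$$
Add the same inequality for $Y$, with $1-\theta$ in place of $\theta$. The terms containing $\sigma^2$ cancel and leave $2d\eta/(\theta(1-\theta))$, which tends to $0$ as $\sigma\to\infty$. We conclude by \eqref{limit} and \eqref{perp}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T-mixed}]
Fix $d$ and the type of $Y$, and let $c_1,c_2\in[0,1]$. Suppose that
$$
\fd(\mu,Y)\le\sqrt{\fd(\mu,S)^2-c_1d\hb}+\sqrt{\fd(Y,S)^2-c_2d\hb}
$$
for all $\mu\in\cP_2$, all $S\in\cD_2$ and all $Y$ of this type. Since $(t+t')^2\le t^2/\theta+t'^2/(1-\theta)$, Theorem \ref{T-fixed} implies that
$$
\frac{c_1}\theta+\frac{c_2}{1-\theta}\le\frac{\omega\theta}{1-\theta}\qquad\text{for all }\theta\in(0,1).
$$
Letting $\theta\to0$ forces $c_1=c_2=0$.
\end{proof}

\begin{proof}[Proof of \eqref{lambdad}]
Theorem \ref{T-main} gives $\lambda_d\ge\frac23$. Taking $\lambda'=\lambda$ in \eqref{rate} gives $\lambda_d\le\frac23+102\,d^{-1}\log d$ for large $d$. Finally, suppose that $\sqrt{MK_\hb^2-\lambda d\hb}$ satisfies the triangle inequality in dimension $d$. Then
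$$
2MK_\hb(R,S)^2+2MK_\hb(S,T)^2-MK_\hb(R,T)^2\ge3\lambda d\hb
$$
for all $R,S,T\in\cD_2$. Theorem \ref{T-fixed}, with $\theta=\frac12$ and both end points quantum, yields $3\lambda\le2\omega$. Hence $\lambda_d\le\frac23\omega<1.43$.
\end{proof}

\end{document}
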